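# The Hexagonal Grid Is Optimal for Guaranteed Cell-Edge Coverage under Fractional Frequency Reuse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fractional frequency reuse (FFR) serves cell-edge users on a sub-band that neighboring cells leave idle or use at reduced power. The hexagonal grid is widely treated as the best case for such networks, on the evidence of simulations. This paper proves that it is the best case for the service that can be guaranteed at every location. For Strict FFR with three edge sub-bands and any path loss exponent $\alpha\ge 10/3$, no placement of base stations and no frequency plan has a larger worst-case signal-to-interference ratio (SIR) than the grid with its regular plan. No periodicity, stationarity or bound on cell sizes is assumed. The optimum has a closed form and equals 8.47 dB at $\alpha=4$. With Rayleigh fading and $\alpha\ge4$, the grid is optimal for every coverage target above $2/7$. The results extend to Soft Frequency Reuse (SFR) and to the seven-cell pattern in explicit parameter ranges. With three sub-bands, the grid is the only stationary optimum. The main tool is a sharp inequality between the distances from cell corners to interferers and the distances to the serving base stations.

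## I. Introduction

Inter-cell interference limits the OFDMA downlink most severely where several cells meet. An operator can control it through the positions of the base stations and through the assignment of sub-bands to them. Since the early work on the cellular concept [2], the reference solution to both problems has been the hexagonal grid with a periodic frequency plan.

Novlan, Ganti, Ghosh and Andrews [1] evaluated FFR with Poisson distributed base stations, using the framework of [3]. After comparing their formulas with a simulated grid and an urban deployment, they concluded that the grid model bounds real performance from above. Their stated motivation was to guarantee service to users wherever they are located. This paper asks how strong such a guarantee can be, over all deployments and all frequency plans, and whether a grid really attains it.

### A. Fractional Frequency Reuse

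In both common forms of FFR, each cell is given one of $\Delta$ sub-bands for its edge users. The usual choice, and the one evaluated in [1], is $\Delta=3$.

*1) Strict FFR:* A base station is silent on the edge sub-bands other than its own. Interior users are served on a separate common band.

*2) SFR:* A base station serves its interior users on those other sub-bands, at a power lower by a factor $\beta$.

### B. Related Work and Contributions

Interference in lattice networks is computed in [5], [6], and FFR on irregular grids is studied in [7]. Haenggi [4] reports from simulations that the triangular lattice has the largest achievable SIR gain over the Poisson model. Users at cell corners are analyzed for Poisson networks in [8]. Spatial network calculus [9], [10] gives guarantees that hold for all users of a regulated network, including the hexagonal one. These works evaluate given networks or give achievable guarantees. They do not give a converse over all deployments.

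In geometry, the triangular lattice is optimal for packing and covering [11] and for broad classes of pair energies [12], [13]. For the minimum of a potential over the plane, optimality is known among lattices for Gaussian kernels [14], and locally in the related problem of Landau's constant [15]. These theorems do not apply here. The SIR is scale invariant, so there is no density constraint, and a competing network may mix cells of very different sizes.

The main contribution of this paper is an exact converse for $\Delta=3$ that covers the standard exponent $\alpha=4$. To our knowledge it is the first exact optimality theorem for the hexagonal reuse pattern among arbitrary deployments, with all interferers counted, at such exponents.

The proof first shows that a network which beats the grid contains arbitrarily large regions with hexagonal adjacency. It then shows that no distortion of such regions can help all of their cell corners. Two classical ideas are borrowed: averaging a quadratic form over three rotations, as in [16], and the length–area method, as used for circle packings in [17].

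## II. System Model

We identify the plane with $\mathbb C$. A *deployment* is a locally finite set $\Phi$ of base stations, also called sites, whose convex hull is the whole plane. A *frequency plan* is any map $c:\Phi\to\{1,\dots,\Delta\}$, and we call $c(x)$ the color of $x$. A *link* is a pair $(u,x)$, where $u\notin\Phi$ is a user location and $x$ is a site nearest to $u$.

All sites use the same power on their own edge sub-band. With path loss exponent $\alpha>2$, the SIR of a link on that sub-band is

$$
\mathrm{SIR}(u,x)=\frac{g_x|u-x|^{-\alpha}}{\displaystyle\sum_{z\ne x,\ c(z)=c(x)}g_z|u-z|^{-\alpha}+\frac1\beta\sum_{c(z)\ne c(x)}g_z|u-z|^{-\alpha}} .
$$

SFR has $1\le\beta<\infty$, and Strict FFR is the case $\beta=\infty$. We consider two guarantees:

- Without fading, $g_z=1$ and $\mathrm{SIR}_{\min}=\inf_{(u,x)}\mathrm{SIR}(u,x)$.
- With Rayleigh fading, the $g_z$ are i.i.d. exponential and $p_{\min}(T)=\inf_{(u,x)}\mathbb P(\mathrm{SIR}(u,x)>T)$.

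Put $\nu=\alpha/2$ and $s_z=|u-z|^2/|u-x|^2\ge1$. Both guarantees are governed by the cost

$$
J(u,x)=\sum_{z\ne x,\ c(z)=c(x)}k(s_z)+\sum_{c(z)\ne c(x)}\tilde k(s_z).
$$

Without fading, take $k(s)=s^{-\nu}$ and $\tilde k(s)=s^{-\nu}/\beta$, so that $J=1/\mathrm{SIR}$. With Rayleigh fading, take $k(s)=\ln(1+Ts^{-\nu})$ and $\tilde k(s)=\ln(1+Ts^{-\nu}/\beta)$, so that $\mathbb P(\mathrm{SIR}>T)=e^{-J}$. Each kernel is a convex nondecreasing function of $-\ln s$. It is therefore convex and nonincreasing in $s$.

Let $\omega=e^{2\pi i/3}$. The *hexagonal grid* is $\Lambda=(1-\omega)\mathbb Z[\omega]$, or any similar copy of it. The cells of $\Lambda$ are regular hexagons of circumradius one. For $\mu\in\mathbb Z[\omega]$ with $|\mu|^2=\Delta$, the *regular plan* colors $\Lambda$ by the cosets of $\mu\Lambda$.

Seen from a cell corner $w$ served by $n\in\Lambda$, the sites are the points $w+q(n-w)$ with $q\in1+\Lambda$. Write $k_q=k$ if $q\in1+\mu\Lambda$, and $k_q=\tilde k$ otherwise. The cost at every corner of the grid is then

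$$
H=\sum_{q\in1+\Lambda,\ q\ne1}k_q(|q|^2).
$$

Corners are the worst locations in the grid (Lemma 1). Its guarantees are therefore $1/H$ without fading and $p_{\rm hex}(T)=e^{-H}$ with Rayleigh fading.

For $\Delta=3$ we have $\mu\Lambda=3\mathbb Z[\omega]$, and $1+\Lambda$ is the disjoint union of three rotations of $1+3\mathbb Z[\omega]$. Hence

$$
H=S(k)+2\tilde k(1)+2S(\tilde k),\qquad S(k)=\sum_{q\in1+3\mathbb Z[\omega],\ q\ne1}k(|q|^2). \tag{1}
$$

Every ideal of $\mathbb Z[\omega]$ prime to 3 has exactly one generator in $1+3\mathbb Z[\omega]$. For $k(s)=s^{-\nu}$, the sum $S(k)$ therefore equals

$$
S_\alpha=(1-3^{-\nu})\,\zeta(\nu)L(\nu)-1,\qquad L(\nu)=1-2^{-\nu}+4^{-\nu}-5^{-\nu}+\cdots . \tag{2}
$$

## III. Guaranteed Coverage

This section states the results, beginning with $\Delta=3$. The proofs are in the appendices.

### A. Strict FFR

**Theorem 1 (Strict FFR, edge user).** *Let $\Delta=3$ and $\alpha\ge10/3$. Put $\theta_0=5/2$ if $\alpha\ge4$, $\theta_0=1/3$ if $7/2\le\alpha<4$, and $\theta_0=1/24$ otherwise. For every deployment and every frequency plan,*

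$$
\mathrm{SIR}_{\min}\le \frac1{S_\alpha}, \tag{3}
$$

$$
p_{\min}(T)\le p_{\rm hex}(T)=\prod_{q\in1+3\mathbb Z[\omega],\ q\neq1}\frac1{1+T|q|^{-\alpha}}\qquad\text{for }0<T\le\theta_02^{\alpha/2}. \tag{4}
$$

*The hexagonal grid with its regular plan attains both bounds. For all larger $T$,*

$$
p_{\min}(T)\le\max\{p_{\rm hex}(T),\,1/(1+\theta_0)\}.
$$

*Proof:* See Appendix C.

The three values of $1/(1+\theta_0)$ are $2/7$, $3/4$ and $0.96$. If some network guarantees a coverage probability above this level, at any threshold, then the grid guarantees at least as much.

### B. SFR

Under SFR, a corner user also hears the other two sites that meet at its corner.

**Theorem 2 (SFR, edge user).** *Let $\Delta=3$. The following bounds hold for every deployment and every frequency plan, and the grid with its regular plan attains them.*

*(i) If $\beta\ge2$ and $(1+2/\beta)S_\alpha<2^{-\alpha/2}$, then*

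$$
\mathrm{SIR}_{\min}\le\Big(S_\alpha+\frac2\beta(1+S_\alpha)\Big)^{-1}. \tag{5}
$$

*The hypothesis holds for $\alpha\ge4$, $\beta\ge2.7$, and for $\alpha\ge7/2$, $\beta\ge11$.*

*(ii) If $\alpha\ge4$, $\beta\ge4$ and $0<T\le4/3$, then $p_{\min}(T)\le p_{\rm hex}(T)$.*

*Proof:* See Appendix C.

**Theorem 3 (Uniqueness).** *Let the deployment be a stationary point process of finite intensity. Fix one of the bounds (3), (4) or those of Theorem 2, in its stated range. Suppose that almost surely some frequency plan attains it. Then almost surely the deployment is a hexagonal grid and the plan is regular.*

*Proof:* See Appendix C.

This includes periodic deployments, which become stationary after a uniform random shift.

### C. Other Reuse Factors

**Theorem 4 (Seven-cell reuse).** *Let $\Delta=7$, $\beta=\infty$ and $\alpha\ge11/2$. Among all deployments and frequency plans, the grid with a regular plan maximizes $\mathrm{SIR}_{\min}$. It also maximizes $p_{\min}(T)$ for every $0<T\le3^\alpha/10$.*

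*Proof:* See Appendix D.

The preceding bounds rest on a result with no restriction on the parameters. The Delaunay cells of a deployment form a locally finite tiling of the plane [18, Sec. 10.2]. We divide any non-triangular cell by diagonals to obtain a Delaunay triangulation.

Let $P_m$ be the hexagon formed by the $6m^2$ triangles of $\Lambda$ within graph distance $m$ of $0$. A *patch of radius $m$* is an orientation-preserving injective map $Y:P_m\to\mathbb C$ that takes each triangle affinely onto a Delaunay triangle of $\Phi$. It is *regularly colored* if, for lattice points $n,n'\in P_m$, we have $c(Y(n))=c(Y(n'))$ exactly when $n-n'\in\mu\Lambda$. Its triangles may have any shapes and sizes.

**Theorem 5 (Hexagonal adjacency).** *Fix any regular plan and any $\alpha>2$, $\beta\in[1,\infty]$, $T>0$. If a network contains regularly colored patches of arbitrarily large radius, then the supremum of $J$ over links at its cell corners is at least $H$.*

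*Proof:* See Appendix A.

For example, under universal reuse the grid is optimal, at every exponent and threshold, among deployments in which every site has six Delaunay neighbors.

## IV. Discussion of the Model

### A. No Noise and $\alpha=4$

Here $S_4=\frac{4\pi^2}{27}L(2)-1=0.14239\ldots$. Theorems 1 and 2 give the following limits for the whole class of networks.

| Scheme | Largest possible $\mathrm{SIR}_{\min}$ |
|---|---|
| SFR, $\beta=4$ | 1.47 dB |
| SFR, $\beta=10$ | 4.31 dB |
| SFR, $\beta=20$ | 5.91 dB |
| Strict FFR | 8.47 dB |

With Rayleigh fading and Strict FFR, the largest coverage probability that can be guaranteed is about $0.87$ at $T=0$ dB and about $0.29$ at $T=10$ dB.

### B. System Design Guidelines

**Coverage.** A target above these limits cannot be met by moving sites, adding sites or replanning the three sub-bands. Since $J(\cdot,x)$ is lower semicontinuous, the target is missed on a region of positive area.

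**User classification.** The converse uses only users at cell corners. Without fading, their SIR on an interior sub-band is at most $1/2$. They are therefore edge users for every FFR threshold above $1/2$, and the theorems remain true if the infima are taken over edge users only.

**Noise.** Noise can only lower the guarantees. A grid of increasing density approaches the noiseless values, so the bounds remain the exact suprema.

### C. Scope of the Results

The results concern equal-power sites with nearest-site association, judged at their worst location. They do not show that the grid maximizes the spatially averaged coverage computed in [1]. They also leave open universal reuse among unrestricted deployments, and exact optimality for $\Delta=3$ with $2<\alpha<10/3$. In the latter range, (11) still gives $\mathrm{SIR}_{\min}\le\max\{1/S_\alpha,2^{\alpha/2}\}$ for Strict FFR. At $\alpha=3$ this is within 1.4 dB of the grid.

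Regular plans are not optimal for every reuse factor. For $\Delta=363$, the nearest co-channel interferer is at squared distance $1024$ from a corner. For $\mu=19$, which uses only $361$ sub-bands, that squared distance is $1027$. The second plan has the larger $\mathrm{SIR}_{\min}$ under Strict FFR once $\alpha$ is large enough.

## V. Conclusion

For three edge sub-bands and $\alpha\ge10/3$, the classical hexagonal pattern solves the joint problem of placing base stations and planning frequencies for the worst-located user under Strict FFR. It does the same for SFR over an explicit range of power factors. In these ranges the grid model is a proven upper bound on guaranteed performance, with a closed-form value.

The main remaining question is the corresponding statement for a typical user. A worst-case criterion rules out certain irregular cells one at a time. An average criterion would require weighing the local cost of each irregular cell against its effect on distant interference.

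## Appendix A: Proof of Theorem 5

For a Delaunay triangle $t$, let $v_t$ be its circumcenter and $R_t$ its circumradius. No site lies strictly inside its circumcircle, so $(v_t,x)$ is a link for each vertex $x$ of $t$. Let $J^*$ be the supremum of $J$ over these *corner links*. We write $B(o,r)$ for a closed disc.

**Lemma 1.** *In the grid with a regular plan, the supremum of $J$ over all links is $H$.*

*Proof:* Take $x=0$. In the cell of $0$ we have $\operatorname{Re}(u\bar z)\le|z|^2/2$ for every site $z\neq0$. Hence each $s_z$ decreases as $u$ moves radially outward, and it suffices to consider $u$ on an edge of the cell.

Parametrize that edge by arc length $y\in[-\frac12,\frac12]$. Then $|u|^2=\frac34+y^2$ and $(\ln|u|^2)''\ge1$. We claim that each $-\ln s_z=\ln|u|^2-\ln|u-z|^2$ is convex in $y$.

- For the site across the edge, $s_z=1$.
- For the two nearest sites on the line of the edge, $\ln|u-z|^2$ is concave.
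- Every other site is at distance at least 2 from both endpoints. Thus $|u-z|\ge\frac32$ and $(\ln|u-z|^2)''\le2/|u-z|^2<1$.

So $J$ is convex along the edge and is largest at an endpoint, where it equals $H$. ∎

If $J^*=\infty$ there is nothing to prove, so assume that $J^*<\infty$. Put $Q=1+J^*/k(4)$. For each vertex $x$ of a triangle $t$,

$$
B(v_t,2R_t)\ \text{contains at most } Q\text{ sites of color }c(x). \tag{6}
$$

**Lemma 2.** *Let $K=64(\Delta Q)^3$.*

*(a) No point lies in more than $(\Delta Q)^3$ of the discs $B(v_t,R_t/2)$.*

*(b) If $t$ meets $B(o,r)$, and $B(o,r)$ contains more than $Q$ sites of the color of some vertex of $t$, then $R_t<2r$.*

*(c) The triangles that meet $B(o,r)$ and have $R_t\le2r$ satisfy $\sum R_t^2\le Kr^2$.*

*Proof:* (a) Take finitely many triangles whose discs share a point. Fix a color, and among those triangles having a vertex of that color, let $t$ have the largest circumradius. If $x'$ is a vertex of that color of another one, $t'$, then

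$$|v_t-x'|\le \tfrac12R_t+\tfrac12R_{t'}+R_{t'}\le2R_t.$$

By (6), the triangles have at most $\Delta Q$ vertices in total.

(b) Otherwise $B(o,r)\subset B(v_t,R_t+2r)\subset B(v_t,2R_t)$, contrary to (6).

(c) The discs $B(v_t,R_t/2)$ lie in $B(o,4r)$. Compare areas using (a). ∎

For a patch $Y$, let $W_j$ be the sum of $R_t^2$ over the triangles of $Y(P_j)$. The next lemma makes boundary terms negligible even when cell sizes are unbounded.

**Lemma 3.** *Given an integer $\ell\ge1$ and $\varepsilon>0$, every regularly colored patch of sufficiently large radius $m$ has an index $1\le j\le m-\ell$ with $W_{j+\ell}\le(1+\varepsilon)W_j$.*

*Proof:* Put $o=Y(0)$ and $\rho_j=\max_{P_j}|Y-o|$. Choose $j_0$ so that $P_{j_0}$ contains more than $Q$ points of each coset of $\mu\Lambda$. For $r\ge\rho_{j_0}$, parts (b) and (c) of Lemma 2 then apply to all triangles meeting $B(o,r)$. We first show that, with $C$ depending only on $K$,

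$$
\rho_{2j}\le C\rho_j\qquad(j_0\le j\le m/3). \tag{7}
$$

A circle about $o$ with radius in $(\rho_j,\rho_{2j})$ meets $Y(P_{2j})$. If it leaves $Y(P_{3j})$, it crosses each of the $j$ outer rings of triangles. If it stays in $Y(P_{3j})$, its preimage is a Jordan curve enclosing $P_j$, whose diameter is at least $2j$ edge lengths. In either case it meets at least $j$ triangles of $Y(P_{3j})$.

Let $r_i=2^i\rho_j$, and let $I$ be the largest integer with $r_I\le\rho_{2j}$. For $0\le i<I$, let $N_i$ count the triangles of $Y(P_{3j})$ that meet the annulus $r_i\le|u-o|\le r_{i+1}$. A triangle meets circles about $o$ over a range of radii of length at most $2R_t$. Integrating over radii and using Cauchy–Schwarz gives

$$
jr_i\le\sum 2R_t\le2\,(4Kr_i^2)^{1/2}N_i^{1/2},
$$

where the sum is over those $N_i$ triangles. Thus $N_i\ge j^2/(16K)$.

By Lemma 2(b), a triangle meeting the $i$th annulus lies in $B(o,10r_i)$. Each triangle therefore meets at most four annuli. Since $P_{3j}$ has $54j^2$ triangles, $Ij^2/(16K)\le216j^2$. This bounds $I$ and proves (7).

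Now $W_j\le K\rho_j^2$ for $j\ge j_0$, and $\rho_{j_0}\le2j_0W_{j_0}^{1/2}$. For $3\cdot2^ij_0\le m$, it follows that

$$
W_{2^ij_0}\le4Kj_0^2\,C^{2i}\,W_{j_0}.
$$

If the required index did not exist, the left side would be at least $(1+\varepsilon)^{\lfloor(2^i-1)j_0/\ell\rfloor}W_{j_0}$. This is impossible for large $i$. ∎

We now prove the main inequality. Index the triangles of $\Lambda$ by their centers $w$, and write $n\sim w$ for their three vertices. Let $v_w$ and $R_w$ be the circumcenter and circumradius of the image triangle under $Y$.

**Lemma 4.** *Let $q\in1+\Lambda$, let $\ell\ge|q|$ be an integer, and let $Y$ be a patch of radius at least $j+\ell$. Then*

$$
\sum_{w\in P_j}\sum_{n\sim w}\big|Y(w+q(n-w))-v_w\big|^2\le3|q|^2\,W_{j+\ell}. \tag{8}
$$

*Proof:* Put $d=|q|$. If $d=1$, every term on the left equals $R_w^2$ and the claim is immediate. Otherwise $d\ge2$, because $d^2\equiv1\pmod3$.

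Let $A_w$ be the linear part of $Y$ on triangle $w$. Put $\tau_w=\frac12\|A_w\|_F^2$ and $a_w=Y(w)-v_w$. Any three unit vectors $e_1,e_2,e_3$ at mutual angles $2\pi/3$ satisfy

$$
\sum_i A_we_i=0,\qquad\sum_i|A_we_i|^2=3\tau_w. \tag{9}
$$

Applied to the vectors $n-w$, this gives $R_w^2=\tau_w+|a_w|^2$.

Consider the segment from $w$ to $w+q(n-w)$. It has length $d$ and a unit direction $e$. Define its energy by

$$
E(w,n)=\int_0^d|\partial_yY(w+ye)|^2\,dy.
$$

Triangles of $\Lambda$ have inradius $\frac12$, so the first half unit of the segment lies in triangle $w$. Therefore

$$
Y(w+de)-v_w=\big(\tfrac12A_we+a_w\big)+\int_{1/2}^d\partial_yY(w+ye)\,dy.
$$

By Cauchy–Schwarz,

$$
|Y(w+de)-v_w|^2\le d\Big(2\big|\tfrac12A_we+a_w\big|^2+\int_{1/2}^d|\partial_yY(w+ye)|^2dy\Big).
$$

Sum over the three choices of $n$. The cross terms vanish by (9). Since $6d\le3d^2$, we obtain

$$
\sum_{n\sim w}|Y(w+q(n-w))-v_w|^2\le d\sum_{n\sim w}E(w,n)+3d^2|a_w|^2. \tag{10}
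$$

For fixed $q$, the family of all these segments in the infinite grid is invariant under the orientation-preserving symmetries of $\Lambda$. Those symmetries act transitively on triangles, and three segments start in each triangle. Hence the pieces of segments lying in any one triangle $w'$ have total length $3d$.

Rotation by $2\pi/3$ about $w'$ permutes these pieces. By (9), their total energy is exactly $3d\,\tau_{w'}$.

Segments starting in $P_j$ stay in $P_{j+\ell}$. Summing (10) therefore bounds the left side of (8) by

$$3d^2\sum_{w\in P_{j+\ell}}(\tau_w+|a_w|^2)=3d^2W_{j+\ell}. \qquad∎$$

*Proof of Theorem 5:* Fix a finite set $F\subset(1+\Lambda)\setminus\{1\}$, an integer $\ell\ge\max_F|q|$, and $\varepsilon>0$. Choose a patch and an index $j$ by Lemma 3.

For $w\in P_j$ and $n\sim w$, the sites $Y(w+q(n-w))$ with $q\in F$ are distinct interferers of the corner link $(v_w,Y(n))$, with kernels $k_q$. Write $D_q(w,n)$ for their squared distances from $v_w$. Each kernel lies above its tangent at $|q|^2$, so

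$$
R_w^2J^*\ge\sum_{q\in F}R_w^2\,k_q\!\Big(\frac{D_q(w,n)}{R_w^2}\Big)\ge\sum_{q\in F}\Big[R_w^2k_q(|q|^2)+k_q'(|q|^2)\big(D_q(w,n)-|q|^2R_w^2\big)\Big].
$$

Sum over $w$ and $n$, use $k_q'\le0$ and (8), and divide by $3W_j$. This gives

$$
J^*\ge\sum_{q\in F}k_q(|q|^2)-\varepsilon\sum_{q\in F}|q|^2\,\big|k_q'(|q|^2)\big|.
$$

Let $\varepsilon\to0$, and then let $F$ increase to the whole index set. ∎

## Appendix B: Existence of Large Patches

Degrees and graph distances refer to the Delaunay triangulation. Call a site *irregular* if its degree is not six. The *closed neighborhood* of a site consists of the site and its neighbors.

**Lemma 5.** *Suppose that $J^*<\infty$, and that the degrees are either all at least six or all at most six. Suppose also that the closed neighborhood of each site of degree six contains all $\Delta$ colors. Then there are patches of every radius.*

*Proof:* **Step 1: discs with small boundary.** Fix a site $o$. Let $X_r=\Phi\cap B(o,r)$ and $N(r)=|X_r|$. Let $M(r)$ count the triangles with a vertex in $X_r$, and let $b(r)$ count those that also have a vertex outside $X_r$. Summing angles gives $M(r)\le2N(r)+b(r)$.

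For large $r$, every triangle meeting $B(o,r)$ has $R_t\le2r$. Indeed, Lemma 2(b) covers the triangles that have a vertex whose color is used infinitely often, and only finitely many triangles remain.

List the triangles $t_1,t_2,\dots$ by the distance of their nearest vertex from $o$. Triangle $t_i$ is counted by $b(r)$ over a range of $r$ of length at most $2R_{t_i}$, and $M(r)\ge i$ on that range. For large $\rho$, Cauchy–Schwarz and Lemma 2(c) give

$$
\frac1\rho\int_\rho^{2\rho}\frac{b(r)}{M(r)}\,dr\le\frac1\rho\sum_{i\le M(2\rho)}\frac{2R_{t_i}}{\max\{i,M(\rho)\}}\le4\sqrt K\Big(\frac2{M(\rho)}\Big)^{1/2}.
$$

The right side tends to zero. Hence $b(r)/N(r)\to0$ along a sequence of radii.

**Step 2: large regions without irregular sites.** Let $\varphi_{t,x}$ be the angle of $t$ at its vertex $x$. Then

$$
\frac\pi3\sum_{x\in X_r}(6-\deg x)=\sum_t\ \sum_{x\in t\cap X_r}\Big(\varphi_{t,x}-\frac\pi3\Big).
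$$

The inner sum vanishes unless $t$ is counted by $b(r)$, and its absolute value is at most $2\pi/3$. The terms on the left all have one sign, so

$$\sum_{x\in X_r}|6-\deg x|\le2b(r).$$

Let $Z$ consist of the irregular sites of $X_r$, their neighbors, and the sites of $X_r$ with a neighbor outside $X_r$. An irregular site has $1+\deg x\le8|6-\deg x|$, so $|Z|\le18b(r)$.

Fix $m$, and suppose that $x\in X_r$ is within graph distance $m$ of an irregular site. Follow a shortest path toward that site until it first meets $Z$. Either $x\in Z$, or $x$ is joined to $Z$ by a path of at most $m$ steps whose sites all have degree six. There are thus at most $18\cdot7^mb(r)$ such sites $x$.

By Step 1, this is less than $N(r)$ for some $r$. So there is a site $o'$ with no irregular site within graph distance $m$.

**Step 3: unfolding.** Fix the desired radius $h$. Put

$$Q_h=1+\frac{J^*}{k((2h+1)^2)},\qquad D=3(\lfloor Q_h\rfloor+1),$$

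and take $o'$ from Step 2 with $m=2h+D$. Give every Delaunay triangle the metric of a triangle of $\Lambda$. The resulting surface is flat away from the irregular sites. Unfolding from $o'$ gives an orientation-preserving simplicial map $Y$ from $P_h$ to this surface, with $Y(0)=o'$, which is injective on the triangles around each vertex. It remains to show that $Y$ is injective on vertices.

Suppose not, and take distinct vertices $n,n'$ with $Y(n)=Y(n')$ at least possible distance in $P_h$. A shortest path between them maps to a simple polygon $\Gamma$ with at most $2h$ edges. Let $\Omega$ be the closed region it bounds.

Let $t$ be a triangle containing the edge of $\Gamma$ of greatest Euclidean length, and let $x$ be an endpoint of that edge. Then $\Omega\subset B(v_t,(2h+1)R_t)$. By the definition of $J^*$, the region $\Omega$ contains at most $Q_h$ sites of color $c(x)$.

Suppose a site of $\Omega$ were at graph distance at least $D$ from $\Gamma$. On a shortest path from $\Gamma$ to it, consider the sites at distances $3,6,\dots,D$. They are within distance $m$ of $o'$, so they have degree six. Their closed neighborhoods are disjoint, lie in $\Omega$, and each contain the color $c(x)$. This is impossible, because $D/3>Q_h$.

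Every site of $\Omega$ is therefore within distance $m$ of $o'$ and has degree six. So $\Omega$ has a flat, simply connected neighborhood, which admits a local isometry $\psi$ into the plane. Normalize it so that $\psi\circ Y$ is the identity near $n$. The same then holds along the whole path to $n'$. This gives $n=n'$, a contradiction. ∎

## Appendix C: Proofs of Theorems 1–3

We use one elementary fact. Let two Delaunay triangles $t$ and $t'$ share an edge. Let $x$ be the remaining vertex of $t'$, and let $\varphi$ be the angle of $t'$ at $x$. The common edge lies in the circumdisc of $t$, which subtends the angle $2\arcsin(R_t/|x-v_t|)$ at $x$. Hence

$$
|x-v_t|\le R_t/\sin(\varphi/2). \tag{$*$}
$$

**A bound for all parameters.** We claim that every network with $\Delta=3$ satisfies

$$
J^*\ge\min\big\{H,\ \ k(1)+\tilde k(1),\ \ k(2)+2\tilde k(1)\big\}. \tag{11}
$$

Assume that $J^*$ is smaller than each of the last two quantities. A triangle with two vertices of the same color would give a corner link of cost at least $k(1)+\tilde k(1)$. So every triangle has all three colors. The neighbors of a site then alternate between two colors, and every degree is even and at least four.

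Suppose that $x$ has degree four. Some triangle $xz_1z_2$ has angle at least $\pi/2$ at $x$. Let $t=yz_1z_2$ be the other triangle on the edge $z_1z_2$. Then $c(y)=c(x)$, and $(*)$ gives $|x-v_t|^2\le2R_t^2$. The interferers $x,z_1,z_2$ give

$$J(v_t,y)\ge k(2)+2\tilde k(1),$$

a contradiction.

All degrees are therefore at least six, and Lemma 5 gives patches of every radius. The colors of one triangle determine the colors of the whole patch, so each patch is regularly colored. Theorem 5 gives $J^*\ge H$, which proves (11).

By (1), (11) and Lemma 1, the grid is optimal whenever

$$
S(k)+2S(\tilde k)<k(2)\le k(1)-\tilde k(1). \tag{12}
$$

**Numerical bounds.** Let $f(y)=y^{-\nu}$. Convexity of $f$ gives $f(i)\le\int_{i-1/2}^{i+1/2}f$. Convexity of $-f'$ gives $f(3i+1)-f(3i+2)\le\frac13(f(3i)-f(3i+3))$. Summing these yields

$$
\zeta(\nu)\le1+2^{-\nu}+3^{-\nu}+\frac{(7/2)^{1-\nu}}{\nu-1},\qquad L(\nu)\le1-2^{-\nu}+4^{-\nu}-5^{-\nu}+\frac{6^{-\nu}}3. \tag{13}
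$$

Put $\sigma_\alpha=2^\nu S_\alpha=\sum(2/|q|^2)^\nu$. Every $q$ in this sum has $|q|^2\ge4$, so $\sigma_\alpha$ decreases with $\alpha$. We insert (13) in (2) at $\alpha=10/3$ and $\alpha=7/2$, and use $L(2)=0.781302\ldots$ at $\alpha=4$.

| $\alpha$ | Upper bound on $S_\alpha$ | Upper bound on $\sigma_\alpha$ |
|---|---|---|
| $10/3$ | $0.3080$ | $0.978$ |
| $7/2$ | $0.2510$ | $0.845$ |
| $4$ | $0.1424$ | $0.570$ |

*Proof of Theorem 1:* Here $\tilde k=0$, and (12) reduces to $S(k)<k(2)$. Without fading this says $\sigma_\alpha<1$, which proves (3).

With fading, put $\theta=T2^{-\nu}$. Then $k(2)=\ln(1+\theta)$ and $S(k)\le\sigma_\alpha\theta$. We have

$$0.978/24<\ln(25/24),\qquad 0.845/3<\ln(4/3).$$

By concavity of the logarithm, these inequalities prove (4) for $\alpha<4$.

For $\alpha\ge4$, consider

$$
\frac{S(k)}{k(2)}=\sum_{q\in1+3\mathbb Z[\omega],\ q\ne1}\frac{\ln\big(1+\theta(2/|q|^2)^\nu\big)}{\ln(1+\theta)}.
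$$

Each term decreases with $\nu$. Each term increases with $\theta$, because $y\mapsto\ln\ln(1+e^y)$ is concave. It suffices to check $\nu=2$ and $\theta=5/2$, that is, $T=10$.

Keep the one term with $|q|^2=4$ and the two terms with $|q|^2=7$ exactly, and use $\ln(1+y)\le y$ for the rest:

$$
S(k)\le10S_4-\Big(\frac58-\ln\frac{13}8\Big)-2\Big(\frac{10}{49}-\ln\frac{59}{49}\Big)<1.248<\ln\frac72 .
$$

This proves (4). Finally, if $\theta>\theta_0$, then (11) gives $J^*\ge\min\{H,\ln(1+\theta_0)\}$, which is the last assertion. ∎

*Proof of Theorem 2:* Without fading, (12) reads $(1+2/\beta)S_\alpha<2^{-\nu}\le1-1/\beta$. The second inequality holds for $\beta\ge2$, and the stated ranges follow from the table.

In part (ii), we have $\theta=T2^{-\nu}\le1/3$. Hence

$$S(k)+2S(\tilde k)\le\tfrac32\sigma_\alpha\theta\le0.855\,\theta<\ln(1+\theta)=k(2).$$

Also $(1+T2^{-\nu})(1+T/\beta)\le(1+T/4)^2\le1+T$, which is the second inequality in (12). ∎

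*Proof of Theorem 3:* We use the mass transport principle [19]. It states that if mass is sent between jointly stationary point processes by a translation-covariant rule, then the mean mass sent per unit area equals the mean mass received per unit area.

By (12), the cost $J^*\le H$ is strictly below the last two quantities in (11). Thus all triangles have three colors and all degrees are at least six. No empty circle passes through four sites, since two of them would share a color. The Delaunay triangulation is therefore unique and stationary.

Transporting angles from triangles to their vertices shows that triangles have twice the intensity of sites. The mean degree is then six, so almost surely every degree is six. Unfolding gives a covering map $Y$ from the whole triangulation of $\Lambda$ onto the plane, and this map must be an isomorphism. The coloring is regular.

Let $\mathbb E^0$ denote expectation at a typical triangle. Lemma 2(a) gives $\mathbb E^0R_w^2<\infty$. For fixed $q$, let each triangle send to each triangle the energy that its three segments have there. This rule does not depend on the choice of the orientation-preserving isomorphism $Y$. Triangle $w'$ receives $3|q|\tau_{w'}$, so (10) gives

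$$
\mathbb E^0\sum_{n\sim w}D_q(w,n)\le3|q|^2\,\mathbb E^0R_w^2 .
$$

For $|q|=1$ this holds trivially. The tangent inequality from Appendix A now gives, for every $q$,

$$
\mathbb E^0\sum_{n\sim w}R_w^2\,k_q\big(D_q(w,n)/R_w^2\big)\ge3k_q(|q|^2)\,\mathbb E^0R_w^2 .
$$

Summed over $q\neq1$, the left sides total at most $3H\,\mathbb E^0R_w^2$, which is the total of the right sides. So equality holds for each $q$.

Take $q=-2$, which selects the site across the opposite edge. Strict convexity of $k$ forces $D_{-2}(w,n)=4R_w^2$ at every corner, almost surely. By $(*)$, every Delaunay angle is then at most $\pi/3$. All triangles are equilateral, so the deployment is a hexagonal grid. ∎

## Appendix D: Proof of Theorem 4

We first show that $J^*\ge\min\{H,k(9)\}$. Assume that $J^*<k(9)$. Adjacent sites then have different colors.

Suppose that two neighbors $y,y'$ of a site $x$ share a color. Choose a triangle $t$ on the edge $xy$ and a triangle $t'$ on the edge $xy'$, labeled so that $R_t\ge R_{t'}$. Then

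$$|v_t-y'|\le|v_t-x|+|x-y'|\le R_t+2R_{t'}\le3R_t,$$

so $J(v_t,y)\ge k(9)$, a contradiction. Thus the colors in each closed neighborhood are distinct. All degrees are at most six, and Lemma 5 gives patches of every radius.

To identify their coloring, rescale $\Lambda$ to $\mathbb Z[\omega]$ and put $\eta=e^{i\pi/3}$. Away from the boundary of a patch, each closed neighborhood contains each color exactly once.

Suppose that $0$ has a given color. No point of squared modulus 1, 3 or 4 has that color. The neighborhood of $\eta^i(1+\eta)$ therefore shows that exactly one of $\eta^i(2+\eta)$ and $\eta^i(1+2\eta)$ has it.

The points $\eta^i(1+2\eta)$ and $\eta^{i+1}(2+\eta)$ are at squared distance 3, so they cannot both have the color. The same alternative therefore holds for all six values of $i$. It propagates to those six points, since each of them sees $0$ at a displacement of the same type.

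Each color class is consequently a coset of $(2+\eta)\mathbb Z[\omega]$ or of its conjugate. These two ideals are coprime, so cosets of different types meet within a bounded distance of any point. All classes thus have one type. This gives regularly colored patches of arbitrarily large radius for one of the two regular plans, which are mirror images with the same $H$. Theorem 5 gives $J^*\ge H$.

It remains to check that $H<k(9)$. Put

$$\sigma=\sum_{\lambda\in\mu\Lambda,\ \lambda\ne0}\Big(\frac9{|1+\lambda|^2}\Big)^\nu.$$

The six shortest vectors have $|\lambda|^2=21$ and give $|1+\lambda|^2=13,16,19,25,28,31$. All others have $|\lambda|^2\ge63$, and hence $|1+\lambda|\ge(1-63^{-1/2})|\lambda|$. So $\sigma$ decreases with $\nu$.

At $\nu=11/4$, the first six terms total less than $0.836$. By (13), the others total at most

$$
(3/7)^{\nu}\,(1-63^{-1/2})^{-2\nu}\cdot6\big(\zeta(\nu)L(\nu)-1\big)<0.110 .
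$$

Thus $\sigma<0.95$ for $\alpha\ge11/2$. Without fading, $H=\sigma k(9)<k(9)$. With fading and $\theta=T9^{-\nu}\le1/10$, we have $H\le0.95\,\theta<\ln(1+\theta)=k(9)$. Lemma 1 completes the proof. ∎
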